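# Exponential moments of affine processes: path functionals and arbitrary starting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximal domain of the moment generating function of the whole path of an affine process. Let $H$ be any limit in probability of affine functions of finitely many values of the process. Then $\mathbb E[e^H]$ is finite exactly when $e^H$ is a constant multiple of the limit of an Esscher local martingale with deterministic parameter, and the moment is the least such constant. For terminal values, weighted integrals, perpetuities and martingale limits, this becomes a necessary and sufficient condition in terms of Riccati equations, valid at every starting point. No condition on the state space and no Markov property are needed. The results extend the real moment theorem of Keller-Ressel and Mayerhofer [*Ann. Appl. Probab.* **25** (2015) 714–752] and correct one of its assertions.

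## 1. Introduction

This article asks which linear functionals of an affine process have a finite exponential moment. For an affine process $X$ on $D\subset\mathbb R^d$, as in Duffie, Filipović and Schachermayer (2003), one expects the *affine transform formula*
$$\mathbb E^x\big[e^{\langle y,X_t\rangle}\big]=e^{p(t)+\langle q(t),x\rangle},\tag{1.1}$$
where $(p,q)$ solves the generalized Riccati equations
$$\dot p=F(q),\quad p(0)=0,\qquad \dot q=R(q),\quad q(0)=y.\tag{1.2}$$
One also expects the moment to be finite exactly as long as (1.2) is solvable. The closest earlier results are these:

- Glasserman and Kim (2010) and Filipović and Mayerhofer (2009) treat diffusions on $\mathbb R_+^m\times\mathbb R^n$.
- Kallsen and Muhle-Karbe (2010) give sufficient conditions on that space in the presence of jumps.
- Spreij and Veerman (2010) prove the equivalence on closed convex sets when the jumps have all exponential moments.
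- Keller-Ressel and Mayerhofer (2015), cited below as [KM], allow arbitrary jumps. Their Theorem 2.14 gives the equivalence for convex $D$ and $x\in D^\circ$, and identifies $(p,q)$ as the minimal solution.
- Günther, Kruse, Overbeck and Schmidt (2026) obtain transform formulas for integrals of a continuous affine path against a finite measure.

The theorem of [KM] has two substantial restrictions. The first is that the starting point must be interior. This excludes a variance process started at zero and a Wishart process started at a singular matrix. At boundary points the equivalence can be false, and a moment can even recover after it has exploded (Examples 3.2 and 3.3). The second is that only $\langle y,X_T\rangle$ is covered. General path functionals are limits of simple ones, but their exponential moments need not be the corresponding limits.

We remove both restrictions, for every semimartingale with affine characteristics. The main results are stated in Section 2:

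- Theorem 2.4 identifies all elements with a finite exponential moment in the closed linear span, in probability, of the constants and the coordinates of $(X_t)_{t\ge0}$.
- Theorem 2.8 gives a deterministic criterion at every starting point. The Riccati equations are imposed only on the affine hull of the law of $X_t$, and their solution may blow up at the initial time. Corollary 2.9 extends this to an infinite horizon.
- Corollary 2.10 recovers Theorem 2.14 of [KM], without convexity and with one necessary correction: solutions have to be absolutely continuous instead of $C^1$.

The main tool is an analytic continuation in a normed algebra of semimartingales (Proposition 4.3). It passes to the limit on the imaginary axis, where no integrability is needed, and then returns to the real axis.

Several other ingredients are borrowed. Minimal solutions and the supermartingale bound come from [KM]. Scalar analytic continuation is used there and by Spreij and Veerman (2010). The martingale argument in Lemma 4.1 follows Cheridito, Filipović and Yor (2005). Writing the exponent through conditional means, as in (5.3), is familiar from Abi Jaber, Larsson and Pulido (2019). We do not treat complex moments or exploding processes.

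Section 3 contains applications and examples. Sections 4 and 5 contain the proofs.

## 2. Definitions and main results

### 2.1. Semimartingales with affine characteristics

We work on a filtered probability space satisfying the usual conditions, and cite Jacod and Shiryaev (2003) as [JS]. Put $h(\xi)=\xi\mathbf 1_{\{|\xi|\le1\}}$. Let $a(z)$, $b(z)$ and $K(z,d\xi)$ be affine functions of $z\in\mathbb R^d$. Their values are, respectively, symmetric matrices, vectors, and signed Radon measures on $\mathbb R^d\setminus\{0\}$ whose total variation integrates $|\xi|^2\wedge1$.

**Definition 2.1.** An $\mathbb R^d$-valued semimartingale $X$ has *affine characteristics* if its characteristics relative to $h$ are
$$\int_0^t b(X_{s-})\,ds,\qquad \int_0^t a(X_{s-})\,ds,\qquad \nu(ds,d\xi)=K(X_{s-},d\xi)\,ds.$$

Throughout, $X$ is such a process, with continuous martingale part $X^c$ and jump measure $\mu$. Unless stated otherwise, $\mathcal F_0$ is trivial and $X_0=x$. Every affine process in the sense of [KM] is of this kind under each $\mathbb P^x$, in its augmented natural filtration; see [KM, Theorem 2.4] and Cuchiero and Teichmann (2013).

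By right-continuity, $X$ stays in the closed convex set
$$\mathcal C=\{z: a(z)\text{ is positive semidefinite and }K(z,\cdot)\ge0\}.$$
For $z,u\in\mathbb R^d$ define
$$\mathcal R_z(u)=\tfrac12\langle u,a(z)u\rangle+\langle b(z),u\rangle+\int\big(e^{\langle u,\xi\rangle}-1-\langle u,h(\xi)\rangle\big)K(z,d\xi)$$
if the integral converges absolutely, and $\mathcal R_z(u)=\infty$ otherwise. For fixed $u$, the set of $z$ where this is finite is a possibly empty affine subspace, on which $\mathcal R_z(u)$ is affine. Let $\mathcal Y$ be the set of $u$ for which that subspace is $\mathbb R^d$. For $u\in\mathcal Y$ write $\mathcal R_z(u)=F(u)+\langle R(u),z\rangle$.

### 2.2. Moments of path functionals

We write $g\cdot X_t=\int_0^t\langle g(s),dX_s\rangle$.

**Definition 2.2 (Affine functionals).** A *cylinder functional* is a random variable $c+\sum_{j=1}^k\langle y_j,X_{t_j}\rangle$. Let $\mathcal L$ be the space of real random variables that are limits in probability of cylinder functionals. Define $\mathcal L_t$ in the same way, using only times $t_j\ge t$.

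The space $\mathcal L$ contains $g\cdot X_T$ for bounded Borel $g$, by the monotone class theorem and dominated convergence. It also contains integrals of the path against finite measures on $[0,T]$. Improper integrals $\int_0^\infty\langle f(t),X_t\rangle dt$ and limits $\lim_{t\to\infty}\langle y(t),X_t\rangle$ belong to it whenever they exist.

**Definition 2.3 (Esscher local martingales).** A deterministic Borel function $\theta:\mathbb R_+\to\mathbb R^d$ is *admissible* if, almost surely, for all $t$,
$$\int_0^t\Big(\langle\theta(s),a(X_s)\theta(s)\rangle+\int\big(e^{\langle\theta(s),\xi\rangle/2}-1\big)^2K(X_s,d\xi)\Big)ds<\infty.$$
In this case put
$$N^\theta=\theta\cdot X^c+(e^{\langle\theta,\xi\rangle}-1)*(\mu-\nu),\qquad Z^\theta=\mathcal E(N^\theta).$$

By [JS, II.1.33(d)], admissibility is exactly the condition under which $N^\theta$ is defined. The process $Z^\theta$ is a positive local martingale, so it has a limit $Z^\theta_\infty\ge0$.

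A locally bounded $\theta$ is admissible if and only if $s\mapsto\mathcal R_{X_s}(\theta(s))$ is almost surely locally integrable. Itô's formula then gives
$$\log Z_t^\theta=\theta\cdot X_t-\int_0^t\mathcal R_{X_s}(\theta(s))\,ds;\tag{2.1}$$
see Kallsen and Shiryaev (2002).

**Theorem 2.4 (Moments of path functionals).**

(a) *If $H\in\mathcal L$ and $\mathbb E[e^H]<\infty$, there is an admissible $\theta$ such that*
$$\mathbb E[e^H\mid\mathcal F_t]=\mathbb E[e^H]\,Z_t^\theta\qquad(t\ge0).$$

(b) *If $\theta$ is admissible and $Z^\theta_\infty>0$ almost surely, then $\log Z_\infty^\theta\in\mathcal L$ and $\mathbb E[Z^\theta_\infty]\le1$.*

*Consequently, the elements of $\mathcal L$ with a finite exponential moment are exactly the finite random variables*
$$H=c+\log Z_\infty^\theta,\qquad c\in\mathbb R,\quad\theta\text{ admissible},\tag{2.2}$$
*and $\log\mathbb E[e^H]$ is the least $c$ that occurs in such a representation.*

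**Remark 2.5.** For Brownian motion, (a) is the Cameron–Martin formula. In general, (2.2) is a Riccati equation tested along the paths of $X$; see Lemma 5.1. The theorem and its proof remain valid if the parameters are Borel in time and locally bounded, where the measures are normed by integrating $|\xi|^2\wedge1$ against their total variation.

### 2.3. Moments from an arbitrary starting point

Let $A_t$ be the smallest affine subspace with $\mathbb P(X_t\in A_t)=1$. It can be computed from the parameters. For integers $n\ge1$ put
$$b_n(z)=b(z)+\int_{1<|\xi|\le n}\xi\,K(z,d\xi),\qquad a_n(z)=a(z)+\int_{|\xi|\le n}\xi\xi^\top K(z,d\xi).$$
Let $\beta_n$ be the linear part of $b_n$, and let $\gamma_t^n$ be the affine flow of $\dot z=b_n(z)$. Write $m(t)=\gamma_t^1(x)$, so that $\dot m=b(m)$ and $m(0)=x$.

**Proposition 2.6.** *Let $V_n$ be the span of the ranges of the matrices $e^{-s\beta_n}a_n(\gamma_s^n(x))$, $s\ge0$. Then $\dim V_n$ is nondecreasing in $n$. Whenever it is maximal,*
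$$A_t=\gamma_t^n(x+V_n)\qquad\text{for all }t>0.$$
*Moreover, $m(t)\in A_t\cap\mathcal C$.*

Fix $T>0$, $y\in\mathbb R^d$ and a bounded Borel function $g$. In the next definition time runs as for the process, so the data are terminal data.

**Definition 2.7 (Reduced Riccati system).** A *solution* is a locally absolutely continuous map $(p,q):(0,T]\to\mathbb R\times\mathbb R^d$ with $p(T)=0$ and $q(T)=y$ such that, for almost every $t$,
$$\dot p(t)+\langle\dot q(t),z\rangle=-\mathcal R_z\big(g(t)+q(t)\big)\qquad\text{for all }z\in A_t.\tag{2.3}$$
Its *value* is
$$\operatorname{val}(p,q)=\lim_{t\downarrow0}\big(p(t)+\langle q(t),m(t)\rangle\big)\in(-\infty,\infty].$$

The limit exists because, by (2.3) and Proposition 2.6, the derivative of $p+\langle q,m\rangle$ is at most the bounded function $K(m,\{|\xi|>1\})-\langle g,b(m)\rangle$.

**Theorem 2.8 (Moments from an arbitrary starting point).** *Let $H=\langle y,X_T\rangle+g\cdot X_T$.*

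(a) *If $\mathbb E[e^H]<\infty$, there is a solution $(p,q)$ with $\log\mathbb E[e^H]=\operatorname{val}(p,q)$ and*
$$\mathbb E[e^H\mid\mathcal F_t]=\exp\big(g\cdot X_t+p(t)+\langle q(t),X_t\rangle\big),\qquad 0<t\le T.\tag{2.4}$$

(b) *Every solution satisfies $\log\mathbb E[e^H]\le\operatorname{val}(p,q)$, and satisfies (2.4) with $\le$ in place of equality.*

*Thus the moment is finite if and only if some solution has finite value, and its logarithm is then the least value.*

**Corollary 2.9 (Infinite horizon).** *Let $g$ be a locally bounded Borel function on $\mathbb R_+$, and suppose that $H-g\cdot X_t\in\mathcal L_t$ for every $t$. Then $\mathbb E[e^H]<\infty$ if and only if (2.3) has a locally absolutely continuous solution on $(0,\infty)$ with finite value and*
$$g\cdot X_t+p(t)+\langle q(t),X_t\rangle\to H\quad\text{in probability as }t\to\infty.$$
*The least value of such a solution is $\log\mathbb E[e^H]$.*

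**Corollary 2.10 (Interior points).** *Let $(X,(\mathbb P^z)_{z\in D})$ be a time-homogeneous Markov process on a Borel set $D$, with the same affine characteristics under every $\mathbb P^z$. Call $(p,q)$ a solution of (1.2) on $[0,T]$ if it is absolutely continuous, has the given initial values, and satisfies $q(t)\in\mathcal Y$ and the differential equations for almost every $t$.*

(a) *Suppose that $\mathbb E^x[e^{\langle y,X_T\rangle}]<\infty$ for some $x\in D$ in the interior of the convex hull of $D$. Then some solution satisfies (1.1) for all starting points in $D$ and all $t\le T$.*

(b) *Every solution satisfies (1.1) with $\le$. In particular, the solution in (a) is minimal.*

**Remark 2.11.** Theorem 2.14(a) of [KM] asserts in addition that $y\in\mathcal Y$ and that the solution is $C^1$. Example 3.1 shows that both claims can fail.

## 3. Applications and examples

### 3.1. Bond prices and perpetuities

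For a short rate $r_t=l+\langle w,X_t\rangle$ we have
$$-\int_0^Tr_t\,dt=-Tr_0+g\cdot X_T,\qquad g(t)=-(T-t)w.$$
Theorem 2.8 therefore decides, at every initial state, whether the bond price is finite, and computes it. This extends [KM, Theorem 3.1].

Next let $H=\int_0^\infty\langle f(t),X_t\rangle dt$, where $f$ is locally integrable and the integral converges in probability. Apply Corollary 2.9 with $g(t)=-\int_0^tf(s)ds$, and put $\theta=g+q$. We find that $\mathbb E[e^H]<\infty$ exactly when
$$\dot p+\langle\dot\theta+f,z\rangle=-\mathcal R_z(\theta)\qquad(z\in A_t)$$
has a solution of finite value with $p(t)+\langle\theta(t),X_t\rangle\to0$ in probability. Limits $H=\lim_{t\to\infty}\langle y(t),X_t\rangle$, such as the martingale limits of supercritical branching processes, are covered by taking $g=0$.

On an infinite horizon, minimality matters even without jumps. Take $dX=\sqrt X\,dB$ with $x>0$, and $H=0$, $g=0$. The process is absorbed at zero in finite time. Hence $p=0$, $q(t)=2/(t+\kappa)$ is a solution for every $\kappa>0$. Its value is $2x/\kappa$, while $\log\mathbb E[e^H]=0$.

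### 3.2. Moment explosions

The following examples show why solutions must be defined as in Definition 2.7. Each process is affine in the sense of [KM].

**Example 3.1 (The equations hold only almost everywhere).** On $\mathbb R_+$ let $dX=-X\,dt+dS$, where $S$ is the gamma subordinator with Lévy measure $\xi^{-1}e^{-\xi}d\xi$. Then $F(u)=-\log(1-u)$ and $\mathcal Y=(-\infty,1)$. Nevertheless, for every $x$ and $T$,
$$\log\mathbb E^x[e^{X_T}]=xe^{-T}-\int_0^T\log(1-e^{-s})\,ds<\infty.$$
So the moment is finite at $y=1\notin\mathcal Y$.

**Example 3.2 (Blow-up with a finite moment).** On $\mathbb R_+$ let $X$ increase at unit speed and jump by $1$ at rate $X_t$. Then
$$\mathcal R_z(u)=u+z(e^u-1),\qquad A_t=\mathbb R,\qquad m(t)=(x+1)e^t-1.$$
For $g=0$ and $y=-\log(1-e^{-T})$, the unique solution of (2.3) is
$$q(t)=-\log(1-e^{-t}),\qquad p(t)=\int_t^Tq(s)\,ds.$$
It blows up as $t\downarrow0$, so (1.2) has no solution on $[0,T]$. Its value is infinite for $x>0$. For $x=0$ the value is $\int_0^Tq(s)ds<\infty$, and the moment is finite.

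**Example 3.3 (Recovery from explosion).** Let $D$ be the product of the closed unit disc and $\mathbb R_+$. The first two coordinates rotate at unit speed. The third has drift $-X^3$ and standard exponential jumps at rate $1-X^1$. Starting from $(1,0,0)$, we have $A_t=\{(\cos t,\sin t)\}\times\mathbb R$ and
$$\log\mathbb E\big[e^{X_T^3}\big]=\int_0^T\frac{1-\cos t}{e^{T-t}-1}\,dt.$$
This is finite exactly when $T$ is a multiple of $2\pi$. At interior starting points such recovery is impossible, by Corollary 2.10.

## 4. Proofs for path functionals

Except in the proof of Theorem 2.4 itself, this section allows a nontrivial $\mathcal F_0$ and a bounded random $X_0$.

### 4.1. Removing large jumps

Let $\tau_n$ be the time of the first jump of size greater than $n$. Put
$$\lambda_n(z)=K(z,\{|\xi|>n\}),\qquad C_t^n=\int_0^t\lambda_n(X_s)\,ds,\qquad L_t^n=\mathbf 1_{\{t<\tau_n\}}e^{C_t^n}.$$
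Define $\mathcal R_z^n(u)=F^n(u)+\langle R^n(u),z\rangle$ like $\mathcal R_z(u)$, with $K$ restricted to $\{|\xi|\le n\}$. The functions $F^n$ and $R^n$ are smooth on $\mathbb R^d$ and vanish at $0$.

**Lemma 4.1.** *For bounded Borel $\theta$, the process*
$$L_t=L_t^n\exp\Big(\theta\cdot X_t-\int_0^t\mathcal R^n_{X_s}(\theta(s))\,ds\Big)$$
*is a martingale, and $\mathbb E[L_T\sup_{t\le T}|X_t|^2]<\infty$ for every $T$.*

*Proof.* By Itô's formula, $L=\mathcal E(N)$ with
$$N=\theta\cdot X^c+\big(\mathbf 1_{\{|\xi|\le n\}}e^{\langle\theta,\xi\rangle}-1\big)*(\mu-\nu).$$
We have $d\langle N\rangle_t\le C(1+|X_{t-}|)dt$. Hence $L$, stopped at $\sigma_k=\inf\{t:|X_t|\ge k\}$, is a square integrable martingale on $[0,T]$.

Consider the probability $Q=L_{\sigma_k\wedge T}\cdot\mathbb P$. By Girsanov's theorem [JS, III.3.24], the process $X$ stopped at $\sigma_k\wedge T$ has jumps bounded by $n$ under $Q$. The densities of its drift and of its predictable quadratic variation are bounded by $C(1+|X_{t-}|)$, with $C$ independent of $k$. Doob's and Gronwall's inequalities give
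$$\mathbb E_Q\Big[\sup_{t\le\sigma_k\wedge T}|X_t|^2\Big]\le C',$$
again uniformly in $k$. Therefore $\mathbb E[L_T]\ge Q(\sigma_k>T)\ge1-C'/k^2$. So the supermartingale $L$ is a martingale. The moment bound follows by monotone convergence on the events $\{\sigma_k>T\}$. ∎

Taking $\theta=0$ gives a probability measure $\mathbb P_{n,T}=L_T^n\cdot\mathbb P$. Since $L_T^n\ge1$ on $\{\tau_n>T\}$,
$$\mathbb E|L_T^n-1|\le2\,\mathbb P(\tau_n\le T)\to0\qquad(n\to\infty).\tag{4.1}$$

**Lemma 4.2.** *Let $H=c+\sum_j\langle y_j,X_{t_j}\rangle$ with all $t_j\le T$, and fix $n$. For every sufficiently small real $r$, the variable $e^{rH}$ is $\mathbb P_{n,T}$-integrable and*
$$\log\mathbb E_{n,T}[e^{rH}\mid\mathcal F_t]=rc+r\sum_j\langle y_j,X_{t\wedge t_j}\rangle+p(t)+\langle q(t),X_t\rangle.\tag{4.2}$$
*Here $p$ and $q$ are Lipschitz functions that depend on $r$ and vanish on $[T,\infty)$.*

*Proof.* Put $g=\sum_jy_j\mathbf 1_{(0,t_j]}$. Since $R^n$ is smooth and $R^n(0)=0$, Gronwall's inequality shows that
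$$\dot q=-R^n(rg+q),\qquad\dot p=-F^n(rg+q),\qquad p(T)=0,\quad q(T)=0$$
is solvable on $[0,T]$ for small $r$. Let $U$ be the right side of (4.2), and put $\theta=rg+q$. Integration by parts gives
$$U-U_0=\theta\cdot X-\int_0^\cdot\mathcal R^n_{X_s}(\theta(s))\,ds.$$
Also, $U_0$ is bounded and $U_T=rH$. By Lemma 4.1, $L^ne^U$ is a martingale, and Bayes' rule gives (4.2). ∎

### 4.2. A continuation principle

This subsection makes no use of the affine structure. Fix $T<\infty$. For a complex semimartingale $U$, put
$$[U]=[\operatorname{Re}U]+[\operatorname{Im}U],\qquad \rho(U)=\sup_{t\le T}|U_t|+[U]_T^{1/2}.$$
For integrable $W$, let $M(W)$ be the càdlàg martingale $\mathbb E[W\mid\mathcal F_t]$.

**Proposition 4.3.** *Let $H_k\to H$ in probability, where all variables are real and $\mathbb E[e^H]<\infty$. Let $Q_k=L_k\cdot\mathbb P$ be probability measures with $\mathbb E|L_k-1|\to0$, and let $\mathcal U$ be a vector space of real $\mathbb P$-semimartingales.*

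*Suppose that for each $k$ there is $\varepsilon_k>0$ such that, for all real $|r|\le\varepsilon_k$, the variable $e^{rH_k}$ is $Q_k$-integrable and $\log\mathbb E_{Q_k}[e^{rH_k}\mid\mathcal F_t]$ has a $Q_k$-version in $\mathcal U$. Then there are $U^j\in\mathcal U$ with*
$$\rho\big(\log M(e^H)-U^j\big)\to0\quad\text{in probability}.$$

The proof uses two normed spaces. Let $\Gamma\ge1$ be integrable, and let $G$ be an event on which $\sup_{t\le T}M_t(\Gamma)\le\kappa$ for some constant $\kappa$.

- $\mathcal W$ is the space of complex random variables with $\|W\|_\Gamma=\|W/\Gamma\|_\infty<\infty$.
- $\mathcal B$ is the space of complex semimartingales on $[0,T]$, identified when they agree on $G$, with
$$\|U\|_G=\Big\|\mathbf 1_G\sup_{t\le T}|U_t|\Big\|_\infty+\mathbb E\big[\mathbf 1_G[U]_T^{1/2}\big]<\infty.$$

Let $\mathcal O\subset\mathcal W$ consist of those $W$ for which $\operatorname{Re}M_t(W)$ is bounded below by a positive constant on $G\times[0,T]$. We write $\operatorname{Log}$ for the principal logarithm.

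**Lemma 4.4.** *The set $\mathcal O$ is open, and $W\mapsto\operatorname{Log}M(W)$ is a continuous map from $\mathcal O$ to $\mathcal B$. If $\zeta\mapsto W(\zeta)\in\mathcal O$ is holomorphic and $\varphi\in\mathcal B^*$, then $\zeta\mapsto\varphi(\operatorname{Log}M(W(\zeta)))$ is holomorphic.*

*Proof.* The variable $[U]_T$ is the limit in probability of the sums $\sum_i|U_{t_{i+1}}-U_{t_i}|^2$. Estimating these sums shows that $\|\cdot\|_G$ is a norm that depends only on the paths on $G$. It also gives
$$\|UU'\|_G\le\|U\|_G\|U'\|_G,\qquad \|f(U)\|_G\le\sup_S|f|+\sup_S|f'|\,\|U\|_G.\tag{4.3}$$
Here $S\subset\mathbb C$ is a compact convex set containing the paths of $U$ on $G$, and $f$ is holomorphic near $S$. We extend $f$ smoothly from $S$ to $\mathbb C$, so that $f(U)$ is a semimartingale.

Next, $|M(W)|\le\|W\|_\Gamma M(\Gamma)$. Let $\sigma=T\wedge\inf\{t:M_t(\Gamma)>\kappa\}$, which equals $T$ on $G$. Davis' inequality gives
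$$\mathbb E\big[[M(W)]_\sigma^{1/2}\big]\le C\,\mathbb E\Big[\sup_{t\le\sigma}|M_t(W)|\Big]\le C(\kappa+\mathbb E\Gamma)\|W\|_\Gamma.$$
Thus $M:\mathcal W\to\mathcal B$ is a bounded linear map, and $\mathcal O$ is open.

For $W$ in a small ball in $\mathcal O$, the paths of $M(W)$ on $G$ lie in one compact convex subset $S$ of the open right half-plane. The Taylor polynomials $f_j$ of $\operatorname{Log}$ at a sufficiently large positive number converge uniformly on $S$, together with their derivatives. By (4.3), $f_j(M(W))\to\operatorname{Log}M(W)$ in $\mathcal B$, uniformly on the ball. By the product estimate in (4.3), each map $W\mapsto f_j(M(W))$ is continuous and complex differentiable. Both assertions follow. ∎

*Proof of Proposition 4.3.* Pass to a subsequence such that
$$\sum_kk\,\mathbb E|L_k-1|<\infty,\qquad H^*:=|H|+\sup_kk|H_k-H|<\infty\quad\text{a.s.}$$
Choose an increasing function $\Psi\ge1$ that tends to infinity so slowly that
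$$\Gamma=(1+e^H)\Psi(H^*)+\sum_kk|L_k-1|$$
is integrable. Put $\omega(\eta)=\sup_{r\ge0}\min(2,\eta r)/\Psi(r)$, which tends to $0$ as $\eta\downarrow0$. For $\zeta,\zeta'$ in the strip $0\le\operatorname{Re}\zeta\le1$ and real $|v|\le1$, we have
$$\|e^{\zeta H}-e^{\zeta'H}\|_\Gamma\le\omega(|\zeta-\zeta'|),\qquad \|L_ke^{ivH_k}-e^{ivH}\|_\Gamma\le\tfrac1k+\omega\big(\tfrac1k\big).\tag{4.4}$$
Moreover, $\zeta\mapsto e^{\zeta H}\in\mathcal W$ is holomorphic inside the strip, because
$$|H|^je^{sH}\le j!\,\min(s,1-s)^{-j}(1+e^H)\qquad(0<s<1).$$

Take
$$G=\Big\{\sup_{t\le T}M_t(\Gamma)\le\kappa,\ \inf_{t\le T}M_t(1\wedge e^H)\ge1/\kappa\Big\}.$$
Then $\mathbb P(G)\to1$ as $\kappa\to\infty$, and $e^{sH}\in\mathcal O$ for $s\in[0,1]$. By (4.4) and compactness, there is $\delta\in(0,1]$ such that $e^{\zeta H}\in\mathcal O$ on the rectangle $[0,1]+i[-\delta,\delta]$. For all large $k$ we also have $L_ke^{ivH_k}\in\mathcal O$ for $|v|\le\delta$.

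Call a process $U$ *approximable on $G$* if $\mathbf 1_G\,\rho(U-U^j)\to0$ in probability for some $U^j\in\mathcal U+i\mathcal U$. The approximable elements of $\mathcal B$ form a closed subspace. By the Hahn–Banach theorem, membership can be tested with the functionals $\varphi\in\mathcal B^*$ that vanish on this subspace. Note also that approximability on an increasing sequence of events implies approximability on their union.

*Step 1: from small real arguments to imaginary arguments.* Fix a large $k$, and consider
$$\Phi_k(\zeta)=\operatorname{Log}M(L_ke^{\zeta H_k})-\operatorname{Log}M(L_k).$$
We use Lemma 4.4 with
$$\Gamma'=\Gamma+L_ke^{\varepsilon_k|H_k|},\qquad G'=G\cap\Big\{\sup_{t\le T}M_t(\Gamma')\le\kappa'\Big\}.$$
In the norm $\|\cdot\|_{\Gamma'}$, the map $\zeta\mapsto L_ke^{\zeta H_k}$ is holomorphic for $|\operatorname{Re}\zeta|<\varepsilon_k$. So $\Phi_k$ is defined and weakly holomorphic on a connected open neighborhood of $i[-\delta,\delta]$.

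For small real $r$, Bayes' rule and the hypothesis give $M(L_ke^{rH_k})=M(L_k)e^U$ with $U\in\mathcal U$. Thus $\Phi_k(r)$ is approximable on $G'$. By the identity theorem, so is $\Phi_k(iv)$ for $|v|\le\delta$. Letting $\kappa'\to\infty$, we see that $\Phi_k(iv)$ is approximable on $G$.

*Step 2: the limit in $k$.* Return to $\Gamma$ and $G$. By (4.4) and Lemma 4.4,
$$\Phi_k(iv)\to\operatorname{Log}M(e^{ivH})\quad\text{in }\mathcal B\qquad(|v|\le\delta).$$
The limit is therefore approximable on $G$.

*Step 3: back to the real axis.* Let $\varphi\in\mathcal B^*$ vanish on the approximable elements. The function $\varphi(\operatorname{Log}M(e^{\zeta H}))$ is continuous on the rectangle, holomorphic inside, and zero on its left side. By Schwarz reflection it vanishes identically. Taking $\zeta=1$ shows that $\log M(e^H)$ is approximable on $G$. Finally let $\kappa\to\infty$ and take real parts. ∎

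### 4.3. Proof of Theorem 2.4

**Lemma 4.5.** *Let $e^Y$ be a local martingale with $Y_0=0$. Suppose that $Y^c=\theta\cdot X^c$ and $\Delta Y=\langle\theta,\Delta X\rangle$ for a Borel function $\theta$. Then $\theta$ is admissible and $e^Y=Z^\theta$.*

*Proof.* The stochastic logarithm $N$ of $e^Y$ is a local martingale with continuous part $\theta\cdot X^c$ and jumps $e^{\langle\theta,\Delta X\rangle}-1$. The process $(\sum(\Delta N)^2)^{1/2}$ is locally integrable [JS, I.4.56], so $N^\theta$ is defined. A local martingale starting at zero is determined by its continuous part and its jumps. Hence $N=N^\theta$. ∎

*Proof of Theorem 2.4.* (a) Let $Y=\log M(e^H)$, and choose cylinder functionals $H_k\to H$, with horizons $T_k$. By (4.1), there are $n_k$ such that $Q_k=\mathbb P_{n_k,T_k}$ converges to $\mathbb P$ in total variation.

Let $\mathcal U$ consist of the sums of a process $g\cdot X$, with $g$ bounded Borel, and a continuous adapted process of finite variation. By Lemma 4.2, Proposition 4.3 applies for every $T$. We can therefore choose bounded Borel functions $\theta^j$ with
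$$\mathbb P\big([Y-\theta^j\cdot X]_j>4^{-j}\big)\le2^{-j}.$$
Almost surely, $\sum_j[Y-\theta^j\cdot X]_T^{1/2}<\infty$ for every $T$. Separating the jump part from the continuous part, we obtain almost surely:

1. $\langle\theta^j(t),\Delta X_t\rangle\to\Delta Y_t$ for all $t>0$.
2. $\langle Y^c-\theta^j\cdot X^c\rangle_T\to0$ for every $T$.
3. $a(X_t)^{1/2}\theta^j(t)$ converges in $L^2_{\rm loc}(dt)$ and for almost every $t$.

Define the deterministic linear subspaces
$$S_t=\{v\in\mathbb R^d:\lim_j\langle\theta^j(t),v\rangle\text{ exists in }\mathbb R\}.$$
Let $\Pi_t$ be the orthogonal projection onto $S_t$, and put $\theta(t)=\lim_j\Pi_t\theta^j(t)$.

The set $\{(t,v):v\in S_t\}$ is Borel. Projections of Borel sets are Lebesgue measurable, so $t\mapsto\operatorname{dist}(w,S_t)$ is Lebesgue measurable for each $w$. Hence $\Pi$ and $\theta$ are Lebesgue measurable. We change $\theta$ on a Borel null set to make it Borel. Almost surely $X$ does not jump in that set, since $\nu$ does not charge it.

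By item 1, $\Delta X_t\in S_t$ and $\Delta Y_t=\langle\theta(t),\Delta X_t\rangle$. By item 3, for almost every $t$ the range of $a(X_t)^{1/2}$ lies in $S_t$, and the limit in item 3 is $a(X_t)^{1/2}\theta(t)$. Thus $\theta\cdot X^c$ is defined, and by item 2 it equals $Y^c$. Lemma 4.5, applied to $Y-Y_0$, proves (a).

(b) The inequality follows from the supermartingale property and Fatou's lemma. Since $\mathcal L$ is closed, it remains to show that $\log Z_T^\theta\in\mathcal L$ for finite $T$. If $\theta$ is bounded, (2.1) and dominated convergence show that $\log Z_T^\theta$ is the almost sure limit of
$$\theta\cdot X_T-\int_0^T\mathcal R^n_{X_s}(\theta(s))\,ds\in\mathcal L.$$
In general, put $\theta_k=\theta\mathbf 1_{\{|\theta|\le k\}}$. Then
$$\log Z_T^{\theta_k}=\int_0^T\mathbf 1_{\{|\theta(s)|\le k\}}\,d\log Z_s^\theta\to\log Z_T^\theta\quad\text{in probability}.$$

For the last statement, let $t\to\infty$ in (a). This gives (2.2) with $c=\log\mathbb E[e^H]$. By (b), no smaller $c$ is possible. ∎

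The corollaries require one more consequence of Proposition 4.3.

**Lemma 4.6.** *If $H\in\mathcal L_t$ and $\mathbb E[e^H\mid\mathcal F_t]<\infty$ almost surely, then $\log\mathbb E[e^H\mid\mathcal F_t]$ is almost surely an affine function of $X_t$.*

*Proof.* Choose $H_k$ and $Q_k$ as above, with $H_k$ involving only times $\ge t$. The right side of (4.2) at time $t$ is then affine in $X_t$.

Let $B=\{\mathbb E[e^H\mid\mathcal F_t]\le\kappa\}$ with $\kappa$ large. Apply Proposition 4.3 to $\mathbb P(\cdot\mid B)$, $Q_k(\cdot\mid B)$ and the filtration $(\mathcal F_{t+s})_{s\ge0}$. For $\mathcal U$ take the semimartingales whose initial value is affine in $X_t$. Conditioning on $B$ does not change the conditional expectations involved.

Letting $\kappa\to\infty$, we find that $\log\mathbb E[e^H\mid\mathcal F_t]$ is a limit in probability of affine functions of $X_t$. These form a finite-dimensional, hence closed, subspace of $L^0$. ∎

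## 5. Proofs for the reduced Riccati system

### 5.1. The affine hull and two lemmas

Fix $T$ and write $\mathbb P_n=\mathbb P_{n,T}$. Under $\mathbb P_n$, the jump kernel of $X$ on $[0,T]$ is $K$ restricted to $\{|\xi|\le n\}$. By Lemma 4.1,
$$\widetilde X_t=X_t-x-\int_0^tb_n(X_s)\,ds$$
is a square integrable $\mathbb P_n$-martingale, with predictable covariation $\int_0^ta_n(X_s)ds$. Consequently
$$\gamma_{-t}^n(X_t)=x+\int_0^te^{-s\beta_n}d\widetilde X_s,\qquad \mathbb E_n[X_s\mid\mathcal F_t]=\gamma^n_{s-t}(X_t)\in\mathcal C\quad(t\le s\le T).\tag{5.1}$$

*Proof of Proposition 2.6.* Let $0<t\le T$. By (5.1), the $\mathbb P_n$-variance of $\langle v,\gamma_{-t}^n(X_t)\rangle$ is
$$\int_0^t\big\langle e^{-s\beta_n^\top}v,\ a_n(\gamma_s^n(x))\,e^{-s\beta_n^\top}v\big\rangle\,ds.$$
The matrices $a_n(\gamma^n_s(x))$ are positive semidefinite. So the variance vanishes exactly when $a_n(\gamma_s^n(x))e^{-s\beta_n^\top}v=0$ on $[0,t]$. By analyticity in $s$, this means $v\perp V_n$. Thus $\gamma_t^n(x+V_n)$ is the affine hull of the law of $X_t$ under $\mathbb P_n$.

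The measure $\mathbb P_n$ is equivalent to $\mathbb P(\cdot\mid\tau_n>T)$, and these events increase to a set of probability one. The hulls therefore increase to $A_t$. Finally, $m(t)=\mathbb E_1[X_t]\in A_t\cap\mathcal C$. ∎

**Lemma 5.1.** *Let $(p,q)$ be absolutely continuous on $[s,T]$, and put $Y_t=g\cdot X_t+p(t)+\langle q(t),X_t\rangle$. Then $e^{Y-Y_s}$ is a local martingale on $[s,T]$ if and only if (2.3) holds almost everywhere there.*

*Proof.* With $\theta=(g+q)\mathbf 1_{(s,T]}$ we have, on $[s,T]$,
$$dY=\langle\theta,dX\rangle+(\dot p+\langle\dot q,X\rangle)\,dt.$$
If (2.3) holds, then $\theta$ is admissible and $e^{Y-Y_s}=Z^\theta$ by (2.1).

Conversely, if $e^{Y-Y_s}$ is a local martingale, it equals $Z^\theta$ by Lemma 4.5. Comparison with (2.1) shows that, for almost every $t$, the equation in (2.3) holds almost surely at $z=X_t$. The points $z$ at which it holds form an affine subspace, which must contain $A_t$. ∎

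**Lemma 5.2.** *Let $H'$ be $\mathcal F_T$-measurable and $\mathbb P_n$-integrable, with $\mathbb E[e^{H'}]<\infty$. Then $Y'=\log M(e^{H'})$ is of class (D) on $[0,T]$ under $\mathbb P_n$.*

*Proof.* We have $L_T^ne^{-C_T^n}\le1$, and $L_t^n\ge1$ holds $\mathbb P_n$-almost surely. Bayes' rule and Jensen's inequality give
$$Y_t'\ge\log\mathbb E_n[e^{H'-C_T^n}\mid\mathcal F_t]\ge\mathbb E_n[H'-C_T^n\mid\mathcal F_t].$$
Since $C_T^n$ is $\mathbb P_n$-integrable, this controls the negative part. The positive part is controlled by the bound $\mathbb E_n[e^{Y'_\sigma-C^n_\sigma}]\le\mathbb E[e^{H'}]$, which holds for all stopping times $\sigma\le T$. ∎

### 5.2. From moments to solutions

Let $H=\langle y,X_T\rangle+g\cdot X_T$ with $\mathbb E[e^H]<\infty$. By Theorem 2.4,
$$Y:=\log M(e^H)=Y_0+\log Z^\theta$$
for some admissible $\theta$. Put $\Lambda_n(z,u)=\mathcal R_z(u)-\langle u,b_n(z)\rangle$. For $z\in\mathcal C$,
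$$\begin{aligned}\Lambda_n(z,u)+\lambda_n(z)={}&\tfrac12\langle u,a(z)u\rangle+\int_{|\xi|\le n}\big(e^{\langle u,\xi\rangle}-1-\langle u,\xi\rangle\big)K(z,d\xi)\\&+\int_{|\xi|>n}e^{\langle u,\xi\rangle}K(z,d\xi).\end{aligned}\tag{5.2}$$
Truncating the last integral shows that, on $\mathcal C$, this is an increasing limit of nonnegative affine functions of $z$. It therefore commutes with convex combinations and with conditional expectations, the value $\infty$ being allowed.

**Lemma 5.3.** *Under $\mathbb P_n$, the variable $\int_0^T|\Lambda_n(X_s,\theta(s))|ds$ is integrable, and $Y_t+\int_0^t\Lambda_n(X_s,\theta(s))ds$ is a martingale on $[0,T]$.*

*Proof.* Let
$$N'=\theta\cdot X^c+\mathbf 1_{\{|\xi|\le n\}}(e^{\langle\theta,\xi\rangle}-1)*(\mu-\nu).$$
Since $[N',L^n]=0$, this is also a $\mathbb P_n$-local martingale. The formula for the stochastic exponential gives $Y=Y_0+N'+C^n-J$ on $[0,T]$, $\mathbb P_n$-almost surely, where
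$$J=\tfrac12\langle\theta\cdot X^c\rangle+\mathbf 1_{\{|\xi|\le n\}}\big(e^{\langle\theta,\xi\rangle}-1-\langle\theta,\xi\rangle\big)*\mu+\mathbf 1_{\{|\xi|>n\}}e^{\langle\theta,\xi\rangle}*\nu$$
is increasing.

The variable $H$ is $\mathbb P_n$-integrable, so $Y$ is of class (D) by Lemma 5.2. Localizing $N'$ and taking expectations shows that $\mathbb E_n[J_T]<\infty$. Then $N'$ is of class (D), hence a martingale. By (5.2), the compensator of $J$ is $C^n+\int_0^\cdot\Lambda_n(X_s,\theta(s))ds$. Both claims follow. ∎

*Proof of Theorem 2.8(a).* Put $f_n(s,z)=\Lambda_n(z,\theta(s))+\langle g(s),b_n(z)\rangle$ and
$$\ell_t^n(z)=\langle y,\gamma^n_{T-t}(z)\rangle+\int_t^Tf_n\big(s,\gamma^n_{s-t}(z)\big)\,ds.\tag{5.3}$$
The points $z$ at which the integral converges absolutely form an affine subspace, on which $\ell_t^n$ is affine. By Lemma 5.3, (5.1) and (5.2), this subspace contains $X_t$ $\mathbb P_n$-almost surely, and
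$$Y_t=g\cdot X_t+\ell_t^n(X_t)\qquad\mathbb P_n\text{-a.s.},\quad0\le t\le T.\tag{5.4}$$

Fix $n$ with $\dim V_n$ maximal. Then $A_t$ is the affine hull of the law of $X_t$ under $\mathbb P_n$, so $\ell_t^n$ is defined on $A_t$. For $k\ge n$ we have $\mathbb P_n\ll\mathbb P_k$, and (5.4) forces $\ell_t^k=\ell_t^n$ on $A_t$. Hence (5.4), with this fixed $n$, holds under every $\mathbb P_k$, and therefore under $\mathbb P$.

Let $\pi$ be the orthogonal projection onto the affine space $x+V_n$. For $0<t\le T$ define $(p,q)$ by
$$p(t)+\langle q(t),z\rangle=\langle y,\gamma^n_{T-t}(z)\rangle+\int_t^Tf_n\big(s,\gamma_s^n\circ\pi\circ\gamma^n_{-t}(z)\big)\,ds,\qquad z\in\mathbb R^d.$$
This agrees with $\ell_t^n$ on $A_t$, and it gives $p(T)=0$ and $q(T)=y$.

Let $(w_i)$ be an affine basis of $x+V_n$. The last integral is a combination of the functions $\int_t^Tf_n(s,\gamma_s^n(w_i))ds$, with coefficients that are smooth in $t$. Thus $(p,q)$ is locally absolutely continuous on $(0,T]$. Now (5.4) is (2.4), and Lemma 5.1 shows that $(p,q)$ is a solution.

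Finally, (5.1) gives
$$\mathbb E_1[Y_t]=\int_0^t\langle g(s),b(m(s))\rangle\,ds+p(t)+\langle q(t),m(t)\rangle.\tag{5.5}$$
By Lemma 5.2 and right-continuity, the left side tends to $Y_0$ as $t\downarrow0$. So $\operatorname{val}(p,q)=\log\mathbb E[e^H]$. ∎

### 5.3. From solutions to moments

*Proof of Theorem 2.8(b).* Let $(p,q)$ be a solution, and put $\widetilde Y_t=g\cdot X_t+p(t)+\langle q(t),X_t\rangle$. For $t>0$, Lemma 5.1 shows that $e^{\widetilde Y-\widetilde Y_t}$ is a positive local martingale on $[t,T]$, hence a supermartingale. Since $\widetilde Y_T=H$, we obtain
$$\mathbb E[e^H\mid\mathcal F_t]\le e^{\widetilde Y_t}.$$

It remains to pass to $t=0$. Put $Y^k=\log M(e^{H\wedge k})$, so that $Y_t^k\le\widetilde Y_t$. Lemma 5.2 and the computation in (5.5) give
$$\log\mathbb E[e^{H\wedge k}]=\lim_{t\downarrow0}\mathbb E_1[Y_t^k]\le\lim_{t\downarrow0}\mathbb E_1[\widetilde Y_t]=\operatorname{val}(p,q).$$
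Let $k\to\infty$. ∎

### 5.4. Proofs of the corollaries

*Proof of Corollary 2.9.* Given a solution on $(0,\infty)$, apply Theorem 2.8(b) to $(p-p(T),q)$ on $(0,T]$. Letting $T\to\infty$, Fatou's lemma gives $\log\mathbb E[e^H]\le\operatorname{val}(p,q)$.

Conversely, let $\mathbb E[e^H]<\infty$ and $Y=\log M(e^H)$. By Lemma 4.6, $Y_k-g\cdot X_k$ is affine in $X_k$ for each integer $k\ge1$. After adding a constant, Theorem 2.8(a) gives a pair $(p_k,q_k)$ of value $Y_0$ with
$$Y_t=g\cdot X_t+p_k(t)+\langle q_k(t),X_t\rangle,\qquad0<t\le k.$$
Combine these pairs by a smooth partition of unity on $[0,\infty)$, subordinate to the intervals $(k-2,k)$. The resulting pair represents $Y$ on $(0,\infty)$ and has value $Y_0$. It solves (2.3) by Lemma 5.1. Martingale convergence gives $Y_t\to H$. ∎

*Proof of Corollary 2.10.* Part (b) is Theorem 2.8(b) after reversing time.

For (a), write $x=\sum_j\alpha_jz_j$ as a convex combination with all $\alpha_j>0$, where the points $z_j\in D$ affinely span $\mathbb R^d$. Use the notation of Section 5.2 under $\mathbb P^x$, with $g=0$ and $\dim V_n$ maximal. We have
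$$\gamma_s^n(x)=\sum_j\alpha_j\gamma_s^n(z_j),$$
and all these points lie in $\mathcal C$ by (5.1). At $t=0$ the integral in (5.3) converges for $z=x$. By (5.2) it converges for every $z_j$, and hence for all $z$.

So $\ell_t^n(z)=\bar p(t)+\langle\bar q(t),z\rangle$ is defined on all of $[0,T]\times\mathbb R^d$ and is absolutely continuous in $t$. Differentiating along the flow gives, for almost every $t$ and all $z$,
$$\dot{\bar p}(t)+\langle\dot{\bar q}(t),z\rangle+\langle\bar q(t),b_n(z)\rangle=-\Lambda_n(z,\theta(t)).\tag{5.6}$$

We claim that $\theta$ can be replaced by $\bar q$ in (5.6). Put $u=\bar q-\theta$. Since $Y_t=\ell_t^n(X_t)$, we have $u\cdot X^c=0$ and $\langle u,\Delta X\rangle=0$ on $[0,T]$. Hence, for almost every $t$, the affine function
$$z\mapsto\langle u(t),a(z)u(t)\rangle+\int\big(\langle u(t),\xi\rangle^2\wedge1\big)K(z,d\xi)$$
vanishes almost surely at $X_t$, and therefore at $\gamma_t^n(x)$. It is nonnegative on $\mathcal C$, so it vanishes at every $\gamma_t^n(z_j)$. At these points $\Lambda_n(\cdot,\theta(t))=\Lambda_n(\cdot,\bar q(t))$. They affinely span $\mathbb R^d$, which proves the claim. Thus $(p,q)(t)=(\bar p,\bar q)(T-t)$ solves (1.2).

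By (b), the difference
$$\delta_t(z)=p(t)+\langle q(t),z\rangle-\log\mathbb E^z[e^{\langle y,X_t\rangle}]$$
is finite and nonnegative on $D$. It is affine in $z$, by Lemma 4.6 at time $0$ applied to finite mixtures of the laws $\mathbb P^z$. Since $\delta_T(x)=0$ by (5.4), and $x$ is interior to the convex hull of $D$, we get $\delta_T\equiv0$.

For $t<T$, the Markov property and (b) give
$$\mathbb E^z[e^{\langle y,X_T\rangle}]\le\mathbb E^z\big[e^{p(t)+\langle q(t),X_{T-t}\rangle}\big]\le e^{p(T)+\langle q(T),z\rangle}.$$
Equality holds throughout, so $\delta_t(X_{T-t})=0$ almost surely under every $\mathbb P^z$. By Proposition 2.6, the affine function $\delta_t$ vanishes on $\gamma^1_{T-t}(D)$. This set affinely spans $\mathbb R^d$, so $\delta_t\equiv0$. ∎

## References

Abi Jaber, E., Larsson, M. and Pulido, S. (2019). Affine Volterra processes. *Ann. Appl. Probab.* **29** 3155–3200.

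Cheridito, P., Filipović, D. and Yor, M. (2005). Equivalent and absolutely continuous measure changes for jump-diffusion processes. *Ann. Appl. Probab.* **15** 1713–1732.

Cuchiero, C. and Teichmann, J. (2013). Path properties and regularity of affine processes on general state spaces. In *Séminaire de Probabilités XLV*. Springer. arXiv:1107.1607.

Duffie, D., Filipović, D. and Schachermayer, W. (2003). Affine processes and applications in finance. *Ann. Appl. Probab.* **13** 984–1053.

Filipović, D. and Mayerhofer, E. (2009). Affine diffusion processes: Theory and applications. *Radon Ser. Comput. Appl. Math.* **8** 125–164.

Glasserman, P. and Kim, K.-K. (2010). Moment explosions and stationary distributions in affine diffusion models. *Math. Finance* **20** 1–33.

Günther, B., Kruse, T., Overbeck, L. and Schmidt, T. (2026). Path-dependent affine processes. arXiv:2606.23099.

Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

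Kallsen, J. and Muhle-Karbe, J. (2010). Exponentially affine martingales, affine measure changes and exponential moments of affine processes. *Stochastic Process. Appl.* **120** 163–181.

Kallsen, J. and Shiryaev, A. N. (2002). The cumulant process and Esscher's change of measure. *Finance Stoch.* **6** 397–428.

Keller-Ressel, M. and Mayerhofer, E. (2015). Exponential moments of affine processes. *Ann. Appl. Probab.* **25** 714–752.

Spreij, P. and Veerman, E. (2010). The affine transform formula for affine jump-diffusions with a general closed convex state space. arXiv:1005.1099.
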